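\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.6ex}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\epsilon}
\newcommand{\dd}{\delta}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\vir}{\mathrm{virt}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
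\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Polylogarithms and the standard flop]{Polylogarithms and flop symmetry\\ for the local model of the standard flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"anzer and Schuler conjectured that the equivariant Gromov--Witten series of $\operatorname{Tot}\mathcal{O}_{\mathbb{P}^{n-1}}(-1)^{\oplus n}$ are finite sums of polylogarithms and are symmetric under the flop. Their main theorem treats two specialisations of the torus weights, by two different methods. We give one short proof for both, with the same bounds. It expands the $R$-matrix around the anti-diagonal weights and needs no mirror theorem or oscillatory integral. The proof applies to arbitrary weights, and so settles the conjecture, with constant maps included in the symmetry statement.
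\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix $n>1$. The subject of this note is the local model of the standard flop,
\[
Z_n=\Tot\cO_{\bP^{n-1}}(-1)^{\oplus n}.
\]
A torus $T$ of rank $2n$ acts on it, with weights $\ee=(\ee_0,\dots,\ee_{n-1})$ on the homogeneous coordinates and $\dd=(\dd_0,\dots,\dd_{n-1})$ on the summands of the bundle. Let $H$ be the equivariant hyperplane class and let $\rD=Q\partial_Q$. For $2g-2+m>0$ put
\[
F_g=\sum_{d>0}Q^d\int_{[\Mbar_g(Z_n,d)]^{\vir}_T}1,
\qquad
\Fbar_{g,m}=\sum_{d\geq0}Q^d\,\langle H,\dots,H\rangle_{g,m,d}.
\]
The divisor equation gives $\Fbar_{g,m}=C_{g,m}+\rD^mF_g$, where $C_{g,m}\in\bQ(\ee,\dd)$ is the contribution of constant maps.

D\"anzer and Schuler \cite[Conj.~A]{DS26} conjectured that $\rD^mF_g$ is a finite linear combination of the polylogarithms $\Li_{-k}((-1)^nQ)=\sum_{d>0}(-1)^{nd}d^kQ^d$ with $k\geq 0$, and that it is symmetric under the flop. Their main theorem \cite[Thm.~B]{DS26} confirms this for two specialisations of the weights. We deduce both cases from one statement about arbitrary weights. It uses the coordinate
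\[
t=\Li_0\big((-1)^nQ\big)=\frac{(-1)^nQ}{1-(-1)^nQ},
\]
in which $\rD=t(1+t)\partial_t$ and $Q\mapsto Q^{-1}$ becomes $t\mapsto-1-t$, and the polynomials
\[
A(x)=\prod_i(x+\ee_i),\qquad B(x)=\prod_i(x-\dd_i),\qquad G=A-B=\sum_{k=1}^n\gamma_k\,x^{n-k}.
\]

\begin{mainthm}\label{thm:main}
Let $2g-2+m>0$.
\begin{enumerate}
\item The series $\rD^mF_g$ is a polynomial over $\bQ$ in $t$, the coefficients of $A$, and $\gamma_1,\dots,\gamma_n$. It is divisible by $t$ and homogeneous of degree $(2n-4)(g-1)$ in $(\ee,\dd)$. If one of its monomials has $j$ factors from $\gamma_1,\dots,\gamma_n$, counted with multiplicity, then that monomial has degree at most $2g-2+m+j$ in $t$.
\item We have $\Fbar_{g,m}(Q^{-1};\dd,\ee)=(-1)^m\,\Fbar_{g,m}(Q;\ee,\dd)$ as rational functions.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:main}
Let $2g-2+m>0$. The series $\rD^mF_g$ is symmetric in the $\ee_i$ and in the $\dd_i$. It is a $\bQ[\ee,\dd]$-linear combination of the $\Li_{-k}((-1)^nQ)$ with $0\leq k\leq N_{g,n}+m$, where one may take
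\begin{enumerate}
\item $N_{g,n}=\lfloor(n-1)(4g-4)/n\rfloor-1$ in the cyclotomic specialisation $\ee_i=\zeta^i\ee_0$, $\dd_i=\zeta^i\dd_0$, with $\zeta=\re^{2\pi\mathrm{i}/n}$;
\item $N_{g,n}=2g-3$ in the anti-diagonal specialisation $\ee_i=-\dd_i$;
\item $N_{g,n}=(n-1)(2g-2)-1$ for arbitrary weights.
\end{enumerate}
It has parity $(-1)^m$ under the flop, up to the contribution of constant maps:
\begin{equation}\label{eq:parity}
(\rD^mF_g)(Q^{-1};\dd,\ee)-(-1)^m(\rD^mF_g)(Q;\ee,\dd)=(-1)^mC_{g,m}(\ee,\dd)-C_{g,m}(\dd,\ee).
\end{equation}
The right-hand side is a polynomial in $(\ee,\dd)$. It vanishes if $m\geq1$ and $(g,m)\neq(0,3),(1,1)$. In case \textup{(ii)} it also vanishes if $m=0$.
\end{maincor}

Cases (i) and (ii) are \cite[Thm.~B]{DS26}, and case (iii) is the conjecture. The wording of the conjecture omits the right-hand side of \eqref{eq:parity}, but the parity proved in \cite[Prop.~3.4]{DS26} is that of $\Fbar_{g,m}$, as here. Example~\ref{ex:constant} shows that the constant cannot be omitted in general, even in the two specialisations.

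\subsection{Expanding around the anti-diagonal}
In \cite{DS26} the cyclotomic case is proved by bounding the $R$-matrix and applying Givental--Teleman reconstruction, a strategy that follows Lho--Pandharipande \cite{LP18}. The bound is extracted from a mirror theorem and the asymptotics of the $I$-function. Oscillatory integrals then exclude logarithms, and two further arguments exclude branching and unwanted poles. The anti-diagonal case is a separate computation of Hodge integrals.

We keep the reconstruction theorem and replace the other steps by one observation. The invariants of a given genus are polynomials of fixed degree in the weights, so they are determined by finitely many terms of their expansion around the anti-diagonal. There $G$ vanishes, and the relation in quantum cohomology is $A+tG=0$. To each order of the expansion, the usual recursion for the $R$-matrix therefore only multiplies, differentiates and integrates polynomials in $t$. No logarithm, branch point or pole can arise, and counting degrees proves Theorem~\ref{thm:main}(i). The three bounds in Corollary~\ref{cor:main} differ only in which of the $\gamma_k$ vanish. No result of \cite{DS26} is used.

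\subsection{The flop symmetry}
Non-equivariant invariance under this flop is due to Lee--Lin--Wang \cite{LLW10} in genus zero and to Iwao--Lee--Lin--Wang \cite{ILLW12} in all genera. The coordinate $t$ appears in their work, up to sign. In \cite{ILLW12} the $R$-matrices of the two sides agree because homogeneity determines them. Equivariantly one has to match constants of integration, which is done in \cite{DS26} with the Landau--Ginzburg mirror. We do it with the Euler--Maclaurin formula, using a formal version of the classical Mellin--Barnes solution of the hypergeometric equation. Constants of this kind are known in exact WKB analysis as Voros coefficients; see \cite{IKT18,AU21} for closely related evaluations.

\subsection{Further remarks}
Under the Calabi--Yau condition $\sum_i(\ee_i+\dd_i)=0$, which says that $\gamma_1=0$, the same count gives $N_{g,n}=n(g-1)-1$. We do not claim that the bounds are sharp. Nor do we reprove the closed formula \cite[Thm.~C]{DS26} for the anti-diagonal series, which our argument does not need.

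\section{Setup and quantum cohomology}

\subsection{Geometric preliminaries}
The equivariant cohomology of $Z_n$ has the basis $1,H,\dots,H^{n-1}$ and the relation $A(H)=0$. At the $i$th fixed point $P_i$, the class $H$ restricts to $-\ee_i$ and the tangent weights are
\begin{equation}\label{eq:weights}
\ee_j-\ee_i\quad(j\neq i),\qquad\qquad\ee_i+\dd_j\quad(0\leq j<n).
\end{equation}
The intersection pairing $\eta$ and the invariants of degree zero are defined by localisation.

A stable map of degree $d>0$ factors through the zero section, so $\Mbar_{g,m}(Z_n,d)$ is proper. Its virtual dimension is $(2n-4)(1-g)+m$. Hence each coefficient of $F_g$ is a homogeneous polynomial of degree $(2n-4)(g-1)$ in $(\ee,\dd)$, and is zero if this number is negative. Permuting the coordinates or the summands shows that it is symmetric in the $\ee_i$ and in the $\dd_i$. It is thus a polynomial in the coefficients of $A$ and $G$.

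\subsection{Quantum product}
The following lemma is a case of the multiple cover formula of \cite{LLW10}. We include a proof by the familiar choice of a zero weight at every fixed point, as in \cite{FP00} and \cite[Sec.~4]{DS26}.

\begin{lem}\label{lem:two}
Let $d>0$ and $0\leq a,b<n$. Then $\langle H^a,H^b\rangle_{0,2,d}$ equals $(-1)^{n(d-1)}/d$ if $a=b=n-1$, and vanishes otherwise.
\end{lem}

\begin{proof}
The invariant is a homogeneous polynomial of degree $a+b-2n+2$. So it vanishes unless $a=b=n-1$, and is then a number. To compute this number we may set $\dd=-\ee$ and replace the insertions by $\prod_{j\neq0}(H+\ee_j)$ and $\prod_{j\neq1}(H+\ee_j)$. Apply the localisation formula \cite{GP99} on $\Mbar_{0,2}(\bP^{n-1},d)$. A vertex over $P_i$ with $r$ edges contributes the factor $\prod_j(\ee_i+\dd_j)^{r-1}$ to the Euler class of the obstruction bundle, and this is zero if $r>1$. What remains is the $d$-fold cover of the line $P_0P_1$, totally ramified at the two markings. It has $d$ automorphisms.

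Put $x_k=-((d-k)\ee_0+k\ee_1)/d$. The tangent weights of the moduli space at this cover are the non-zero $x_k+\ee_j$ with $0\leq k\leq d$ and $0\leq j<n$. Those with $k=0,d$ cancel the insertions. The other $n(d-1)$ are the negatives of the obstruction weights $\dd_j-x_k$, $0<k<d$.
\end{proof}

Let $\bK$ be an algebraically closed field containing $\bQ(\ee,\dd)$. We work over $\bK\ps{Q}=\bK\ps{t}$ and write $\star$ for the small quantum product. Set
\[
W=A+tG=(1+t)A-tB,
\]
and let $L_i\in\bK\ps{t}$ be the root of $W$ with constant term $-\ee_i$.

\begin{prop}\label{prop:qh}
We have $H^{\star a}=H^a$ for $a<n$, and the small quantum cohomology ring is $\bK\ps{t}[H]/(W(H))$. Its idempotents $\mathbf e_i$, and the series $\Delta_i=\eta(\mathbf e_i,\mathbf e_i)^{-1}$, are
\[
\mathbf e_i=\prod_{j\neq i}\frac{H-L_j}{L_i-L_j},\qquad
\Delta_i=(-1)^{n-1}G(L_i)\prod_{j\neq i}(L_i-L_j).
\]
\end{prop}

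\begin{proof}
The zero section has class $\prod_j(\dd_j-H)=(-1)^{n-1}G(H)$. Pairing a class with it extracts the coefficient of $H^{n-1}$. By Lemma~\ref{lem:two} and the divisor equation, $\eta(H\star H^a-H^{a+1},H^b)$ equals $(-1)^nt$ for $a=b=n-1$ and vanishes for all other $a,b<n$. So $H\star H^a=H^{a+1}$ for $a<n-1$, and $H\star H^{n-1}=H^n-tG(H)$. This gives the ring, and Lagrange interpolation gives its idempotents. Finally, pairing $\mathbf e_i$ with the zero section yields
\[
\prod_{j\neq i}(L_i-L_j)^{-1}=(-1)^{n-1}\eta\big(G(H),\mathbf e_i\big)=(-1)^{n-1}G(L_i)\,\Delta_i^{-1}.\qedhere
\]
\end{proof}

\section{Higher-genus reconstruction near the anti-diagonal}

\subsection{The reconstruction theorem}
Let $\Psi$ be the matrix whose $i$th column expresses $\Delta_i^{1/2}\mathbf e_i$ in the basis $1,\dots,H^{n-1}$. With $b_{2k}$ the Bernoulli numbers, put
\[
\beta(u)=\sum_{k\geq1}\frac{b_{2k}}{2k(2k-1)}\,u^{2k-1},\qquad c_i=\sum_w\beta(z/w),
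\]
where $w$ runs over the weights \eqref{eq:weights} at $P_i$. The next theorem is the reconstruction formula for torus actions with finitely many fixed points and one-dimensional orbits, written out for $Z_n$. See \cite[Thm.~1]{Giv01a}, \cite[Sec.~9]{Giv01b} and \cite{Tel12}; a treatment that includes non-compact targets is \cite[Secs.~5--6]{Zon16}.

\begin{thm}[Givental, Teleman]\label{thm:GT}
There is a matrix series $R(z)=I+R_1z+R_2z^2+\cdots$ over $\bK\ps{t}$, with $R(-z)^{\top}R(z)=I$, that has the following properties. First, writing $S_i$ for the $i$th column of $\Psi R$,
\begin{equation}\label{eq:qde}
(z\rD+L_i)S_i=H\star S_i,\qquad R|_{t=0}=\diag(\re^{-c_i}).
\end{equation}
Second, $\Fbar_{g,m}=\sum_\Gamma\mathrm{Cont}(\Gamma)/|\mathrm{Aut}(\Gamma)|$. Here $\Gamma$ runs over connected stable graphs of genus $g$ with $m$ numbered legs, any number of unnumbered dilaton leaves, and a label in $\{0,\dots,n-1\}$ at each vertex. The term $\mathrm{Cont}(\Gamma)$ is the integral over $\prod_v\Mbar_{g_v,n_v}$ of the product of
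\begin{itemize}
\item $\Delta_i^{(2g_v-2+n_v)/2}$ for each vertex $v$ of label $i$, genus $g_v$ and valence $n_v$;
\item $\sum_jL_j\Delta_j^{-1/2}R_{ji}(-\psi)$ for each leg at a vertex of label $i$;
\item $\psi\big(\Delta_i^{-1/2}-\sum_j\Delta_j^{-1/2}R_{ji}(-\psi)\big)$ for each dilaton leaf at a vertex of label $i$;
\item $\big(I-R(-\psi)^{\top}R(-\psi')\big)_{ij}\big/(\psi+\psi')$ for each edge joining labels $i$ and $j$.
\end{itemize}
\end{thm}

We need only the shape of this formula. Give the entries of $R_k$ \emph{order} $k$.

\begin{lem}\label{lem:shape}
The series $\Fbar_{g,m}$ is given by a polynomial over $\bQ$ in the $L_i$, the $\Delta_i^{\pm1/2}$ and the entries of the $R_k$, which depends only on $g$, $m$ and $n$. Each monomial has degree $m$ in the $L_i$, degree $2g-2$ in the $\Delta_i^{1/2}$, and order $3g-3+m$.
\end{lem}

\begin{proof}
Consider a graph with $e$ edges and $l$ dilaton leaves. Each leg is linear in the $L_i$. The vertices have total degree $2g-2+m+l$ in the $\Delta_i^{1/2}$, and each leg or leaf has degree $-1$. The integral selects $\psi$-degree $3g-3+m+l-e$. Order minus $\psi$-degree is $0$ on a leg, $-1$ on a leaf and $1$ on an edge, so the total order is $3g-3+m$. Each leaf has positive order, so finitely many graphs contribute.
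\end{proof}

Put $L=\diag(L_i)$ and $\Omega=\Psi^{-1}\partial_t\Psi$. The differential equation in \eqref{eq:qde} reads
\begin{equation}\label{eq:ode}
[L,R]=z\,t(1+t)(\partial_t+\Omega)R.
\end{equation}
The columns of $\Psi$ are orthonormal for the constant form $\eta$, so $\Omega$ is antisymmetric. The off-diagonal and diagonal entries of \eqref{eq:ode} thus give the usual recursion (cf.~\cite[Sec.~1.3]{Giv01a}):
\begin{align}
(R_{k+1})_{ij}&=\frac{t(1+t)}{L_i-L_j}\,(\partial_tR_k+\Omega R_k)_{ij}\qquad(i\neq j),\label{eq:off}\\
\partial_t(R_{k+1})_{ii}&=-\sum_{j\neq i}\Omega_{ij}\,(R_{k+1})_{ji}.\label{eq:diag}
\end{align}
The matrix $U=R\,\diag(\re^{c_i})=\sum_kU_kz^k$ obeys the same recursion, with $U|_{t=0}=I$.

\subsection{Expansion of the \texorpdfstring{$R$}{R}-matrix}
Choose $2n$ complex numbers $\alpha_i,\mu_i$ that are algebraically independent over $\bQ$, and from now on set
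\begin{equation}\label{eq:subs}
\ee_i=-\alpha_i+h\mu_i,\qquad\dd_i=\alpha_i+h\mu_i.
\end{equation}
This embeds $\bQ(\ee,\dd)$ in $\bC\ls{h}$, so no information is lost. We take $\bK$ to be an algebraic closure of $\bC\ls{h}$. Note that
\begin{equation}\label{eq:G}
G=2h\sum_i\mu_i\prod_{j\neq i}(x-\alpha_j)+O(h^2).
\end{equation}
In the subring $\Lambda=\bC[t]\ps{h}$ of $\bK\ps{t}$, consider the subspaces
\[
\Lambda_k=\Big\{\sum_{j\geq0}f_j(t)\,h^j\ :\ \deg f_j\leq j+k\text{ for all }j\Big\}.
\]
We have $\Lambda_k\Lambda_l\subset\Lambda_{k+l}$ and $t\in\Lambda_1$. The operator $\partial_t$ lowers the index by one, and $\int_0^t$ raises it by one. Moreover $\Lambda_0=\bC\ps{h,ht}$ is a complete local ring.

By \eqref{eq:G}, the monic polynomial $W=A+tG$ has coefficients in $\Lambda_0$ and reduces to $\prod_i(x-\alpha_i)$ modulo the maximal ideal. Hensel's lemma gives $L_i\in\Lambda_0$ and $L_i|_{h=0}=\alpha_i$. So $L_i-L_j$ is a unit of $\Lambda_0$ for $i\neq j$. By Proposition~\ref{prop:qh} and \eqref{eq:G}, so is $\Delta_i/h$. The matrix with columns $\mathbf e_i$ is the inverse of the Vandermonde matrix of the $L_i$. Therefore
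\begin{equation}\label{eq:frame}
\Delta_i^{1/2}\in h^{1/2}\Lambda_0^\times,\qquad h^{-1/2}\Psi\in\mathrm{GL}_n(\Lambda_0),\qquad\Omega_{ij}\in\Lambda_{-1}.
\end{equation}

\begin{prop}\label{prop:R}
The entries of $U_k$ lie in $\Lambda_k$, and those of $R_k$ lie in $h^{-k}\Lambda_0$.
\end{prop}

\begin{proof}
We have $U_0=I$. Suppose that $U_k$ has entries in $\Lambda_k$. By \eqref{eq:off}, the off-diagonal entries of $U_{k+1}$ lie in $\Lambda_2\Lambda_{k-1}\subset\Lambda_{k+1}$. By \eqref{eq:diag}, the diagonal entries have derivatives in $\Lambda_k$. They vanish at $t=0$, so they lie in $\Lambda_{k+1}$ as well.

Each weight \eqref{eq:weights} has at most a simple zero at $h=0$, so the coefficient of $z^k$ in $\re^{-c_i}$ lies in $h^{-k}\bC\ps{h}$. Since $\Lambda_k\subset h^{-k}\Lambda_0$, the claim for $R=U\diag(\re^{-c_i})$ follows.
\end{proof}

\subsection{Polynomiality}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
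Put $\chi=2g-2+m$. Lemma~\ref{lem:shape}, \eqref{eq:frame} and Proposition~\ref{prop:R} give
\[
\Fbar_{g,m}\in h^{g-1}\,h^{-(3g-3+m)}\Lambda_0=h^{-\chi}\,\bC\ps{h,ht}.
\]
So if we write $\rD^mF_g=\sum_{r\geq1}f_r\,t^r$, then $f_r=O(h^{r-\chi})$ under \eqref{eq:subs}.

Each $f_r$ is a finite $\bQ$-linear combination of coefficients of $F_g$. Hence it is a polynomial in the coefficients of $A$ and $G$, homogeneous of degree $(2n-4)(g-1)$ in $(\ee,\dd)$. The polynomials $A|_{h=0}$ and $(G/h)|_{h=0}$ have $2n$ non-trivial coefficients. These are algebraically independent over $\bQ$, because by \eqref{eq:G} all $\alpha_i$ and $\mu_i$ are algebraic over them. If $f_r\neq0$, its order of vanishing at $h=0$ is therefore exactly the least number of factors $\gamma_k$ in any of its monomials.

A monomial of $f_r$ with $j$ such factors thus satisfies $r\leq\chi+j$. By homogeneity $j\leq(2n-4)(g-1)$, so only finitely many $f_r$ are non-zero.
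\end{proof}

\section{The flop symmetry and proof of Corollary~\ref{cor:main}}

Exchanging $\ee$ and $\dd$ in \eqref{eq:subs} replaces each $\alpha_i$ by $-\alpha_i$, so the previous section applies to the exchanged weights too. For any of the objects $X$ above, let $X^\dagger$ be the corresponding object for the weights $(\dd,\ee)$, with $t$ replaced by $-1-t$. This replacement makes sense because each power of $h$ has a coefficient that is polynomial in $t$. We will show that $R^\dagger=R$.

\subsection{The \texorpdfstring{$R$}{R}-matrix at \texorpdfstring{$Q=\infty$}{infinity}}

\begin{prop}\label{prop:infty}
We have $R|_{t=-1}=\diag(\re^{-c_i^\dagger})$.
\end{prop}

\begin{proof}
The off-diagonal entries vanish at $t=-1$ by \eqref{eq:off}. Fix $i$. We must show that $\log U_{ii}|_{t=-1}=c_i-c_i^\dagger$, and we do so by comparing two solutions of a scalar equation. Put
\[
a=-\ee_i,\qquad b=\dd_i,\qquad\ell=(1+t)a-tb,\qquad\theta=z\rD+\ell,
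\]
and consider, for $y$ in $\cS=\bC[t]\ls{z}\ps{h}$, the equation
\begin{equation}\label{eq:scalar}
(1+t)A(\theta)\,y=tB(\theta)\,y.
\end{equation}
We write $y(0)$ and $y(-1)$ for the values at $t=0$ and $t=-1$. A solution is determined by $y(0)$. Indeed, if a non-zero solution has lowest term $y_dt^d$, then $A(a+dz)y_d=0$, which forces $d=0$.

\emph{First solution.} By \eqref{eq:qde}, the operator $z\rD+L_i$ sends $\eta(S_i,H^{\star k})$ to $\eta(S_i,H^{\star(k+1)})$ for $k<n$, since $H^{\star k}=H^k$ is then independent of $t$. By Proposition~\ref{prop:qh}, the series
\[
\phi=h^{1/2}\re^{c_i}\eta(S_i,1)=\sum_j(\Delta_j/h)^{-1/2}\,U_{ji}\ \in\ \Lambda\ps{z}\subset\cS
\]
therefore satisfies \eqref{eq:scalar} with $z\rD+L_i$ in place of $\theta$. Since $W$ equals $A$ at $t=0$ and $B$ at $t=-1$, and $L_i|_{h=0}=\alpha_i$, we have $L_i(0)=a$ and $L_i(-1)=b$. So $L_i-\ell$ is divisible in $\Lambda$ by $ht(1+t)$, and equals $\rD v$ for some $v\in ht\Lambda$. Then $y_1=\re^{v/z}\phi\in\cS$ solves \eqref{eq:scalar}, and
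\begin{equation}\label{eq:first}
\frac{y_1(-1)}{y_1(0)}=\re^{v(-1)/z}\left(\frac{\Delta_i(0)}{\Delta_i(-1)}\right)^{1/2}U_{ii}|_{t=-1}.
\end{equation}

\emph{Second solution.} Write $A=(x-a)A_1$ and $B=(x-b)B_1$. The factors $A_1$ and $B_1$ are units of $\bC\ps{x-\alpha_i,h}$ that agree modulo $h$, so $\kappa=\log(B_1/A_1)$ is divisible by $h$. In the ring $\cT=\bC\ps{x-\alpha_i}\ls{z}\ps{h}$ define
\[
\sigma=\frac1z\int_{\alpha_i}^x\kappa\,dx-\frac\kappa2+\sigma_+,\qquad
\sigma_+=\sum_{k\geq1}\frac{b_{2k}}{(2k)!}\,(z\partial_x)^{2k-1}\kappa,\qquad
\rho=\frac{\re^{\sigma}}{A_1}.
\]
The Euler--Maclaurin formula says that $\sigma(x+z)-\sigma(x)=\kappa(x)$. Hence
\begin{equation}\label{eq:shift}
(A_1\rho)(x+z)=(B_1\rho)(x).
\end{equation}

Modulo $h^N$, the $k$th power of $\theta-\alpha_i=z\rD-h\mu_i(1+2t)$ is divisible by $z^{k-N}$. So $f\mapsto f(\theta)$ defines an action of the ring $\cT$ on $\cS$, and so does $f\mapsto f(\theta+z)$. The function $q=t/(1+t)$ satisfies $\rD q=q$, so $\theta\circ q=q\circ(\theta+z)$. It follows that
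\[
(1+t)\circ f(\theta)\circ t=t\circ f(\theta+z)\circ(1+t),
\]
first for polynomials $f$ and then by continuity for all $f\in\cT$. Let $y_2=\rho(\theta)1$. Using $(\theta-a)1=(a-b)t$, $(\theta-b)1=(a-b)(1+t)$ and \eqref{eq:shift}, we find
\begin{align*}
(1+t)A(\theta)y_2&=(a-b)(1+t)\,(A_1\rho)(\theta)\,t\\
&=(a-b)\,t\,(B_1\rho)(\theta)\,(1+t)=tB(\theta)y_2.
\end{align*}
So $y_2$ solves \eqref{eq:scalar}. The vector field $\rD$ vanishes at $t=0$ and $t=-1$, so $\theta$ acts on the values there as multiplication by $a$ and by $b$. Thus
\begin{equation}\label{eq:second}
\frac{y_2(-1)}{y_2(0)}=\frac{\rho(b)}{\rho(a)}=\frac{A_1(a)}{A_1(b)}\,\re^{\sigma(b)-\sigma(a)}.
\end{equation}

\emph{Comparison.} The values $y_1(0)$ and $y_2(0)$ are units of $\bC\ls{z}\ps{h}$, and uniqueness gives $y_1/y_1(0)=y_2/y_2(0)$. So the right-hand sides of \eqref{eq:first} and \eqref{eq:second} are equal. Every factor in them other than $U_{ii}|_{t=-1}$ is $1$ modulo $h$, hence so is that one. Taking logarithms and keeping the positive powers of $z$ gives
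\[
\log U_{ii}|_{t=-1}=\sigma_+(b)-\sigma_+(a).
\]
From $\partial_x^{2k-1}\log x=(2k-2)!\,x^{1-2k}$ we get
\[
\sigma_+(x)=\sum_{j\neq i}\left(\beta\Big(\frac z{x-\dd_j}\Big)-\beta\Big(\frac z{x+\ee_j}\Big)\right).
\]
As $\beta$ is odd, $\sigma_+(a)=\beta\big(\frac{z}{\ee_i+\dd_i}\big)-c_i$ and $\sigma_+(b)=\beta\big(\frac{z}{\ee_i+\dd_i}\big)-c_i^\dagger$. The claim follows.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We have $A^\dagger(x)=(-1)^nB(-x)$ and $B^\dagger(x)=(-1)^nA(-x)$. Hence $W^\dagger(x)=(-1)^nW(-x)$ and $G^\dagger(x)=(-1)^{n-1}G(-x)$. Matching the roots by their values at $h=0$ gives $L_i^\dagger=-L_i$. By Proposition~\ref{prop:qh} we then have $\Delta_i^\dagger=\Delta_i$, and we choose the same square roots on both sides. With this choice $\Psi^\dagger=\diag(1,-1,1,\dots)\Psi$.

The substitution $t\mapsto-1-t$ fixes $t(1+t)$ and changes the sign of $\partial_t$. So $\Omega^\dagger=-\Omega$, and $R^\dagger$ satisfies
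\[
[-L,R^\dagger]=z\,t(1+t)(-\partial_t-\Omega)R^\dagger,
\]
which is \eqref{eq:ode} again. By \eqref{eq:qde} for the exchanged weights and Proposition~\ref{prop:infty}, the matrices $R^\dagger$ and $R$ agree at $t=-1$. Induction on $k$ in \eqref{eq:off} and \eqref{eq:diag} now gives $R^\dagger=R$. Among the variables of Lemma~\ref{lem:shape}, only the $L_i$ have changed, and they have changed sign. Therefore $\Fbar_{g,m}^{\,\dagger}=(-1)^m\Fbar_{g,m}$. By part (i) this is an identity in $\bQ(\ee,\dd)[t]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The permutation symmetry is contained in Theorem~\ref{thm:main}(i). The polylogarithm $\Li_{-k}((-1)^nQ)=\rD^kt$ is a polynomial in $t$ of degree $k+1$ without constant term. Those with $0\leq k\leq M$ therefore span the polynomials of degree at most $M+1$ without constant term. By Theorem~\ref{thm:main}(i) we may take $N_{g,n}=2g-3+J$, where $J$ bounds the number of factors $\gamma_k$ in a monomial that survives the specialisation. Such a monomial has degree $(2n-4)(g-1)$ in $(\ee,\dd)$, and $\gamma_k$ has degree $k$.
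\begin{enumerate}
\item Here $A=x^n-(-\ee_0)^n$ and $B=x^n-\dd_0^n$, so only $\gamma_n$ survives. Take $J=\lfloor(2n-4)(g-1)/n\rfloor$.
\item Here $G=0$. Take $J=0$.
\item Take $J=(2n-4)(g-1)$.
\end{enumerate}
These give the three stated values of $N_{g,n}$.

Equation \eqref{eq:parity} restates Theorem~\ref{thm:main}(ii). Its left-hand side is polynomial in $(\ee,\dd)$, so its right-hand side is too, and the equation can be specialised to any weights. If $m\geq1$ and $(g,m)\neq(0,3),(1,1)$, then $(g,m-1)$ is stable and the divisor equation gives $C_{g,m}=0$. If $m=0$, the right-hand side is homogeneous of even degree and changes sign under $\ee\leftrightarrow\dd$. On the anti-diagonal this exchange is multiplication by $-1$, so the right-hand side vanishes there.
\end{proof}

\begin{example}\label{ex:constant}
In the remaining cases the constant in \eqref{eq:parity} can be non-zero. For $n=2$ and any weights, $\rD^3F_0=t$ by Lemma~\ref{lem:two} and $\rD F_1=t/12$ by \cite{GP99}, whereas the flop sends $t$ to $-1-t$.

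For $m=0$, take $n=4$ and $g=2$ in the cyclotomic specialisation. Let $s_k$ be the $k$th elementary symmetric function of the weights \eqref{eq:weights}. On $\Mbar_2$ one has $\lambda_1^2=2\lambda_2$ and $\int\lambda_1\lambda_2=1/5760$, so $P_i$ contributes $(s_4-s_5s_6/s_7)/5760$ to $C_{2,0}$. Here
\[
s_4=5\ee_0^4-\dd_0^4,\qquad s_6=-\ee_i^2(10\ee_0^4+6\dd_0^4),\qquad s_7=\ee_i^2s_5.
\]
Hence $C_{2,0}=(3\ee_0^4+\dd_0^4)/288$, and the constant is $(\ee_0^4-\dd_0^4)/144$.
\end{example}

\end{document}
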